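\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\oeta}{\overline{\eta}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Positive sections of Seifert fibrations by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Albach and Geiges on positive
global surfaces of section for Seifert fibrations, by reducing it to a
system of linear equations for a cohomology class. We also correct the
uniqueness clause of that theorem. It fails precisely when the base has
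positive genus and the boundary of the section contains no regular
fibre, and in that case we determine all isotopy classes.
\end{abstract}

\maketitle

\section{Introduction}
A global surface of section turns a flow on a $3$-manifold into the return
map of a surface, so one would like to know all such surfaces for a given
flow. For flows defining a Seifert fibration this problem was treated by
Albach and Geiges~\cite{alge21}, following work of
Albers--Geiges--Zehmisch~\cite{agz} on the Hopf flow. Their main result
\cite[Theorem~5.4]{alge21} concerns positive $d$-sections, which meet a
generic fibre $d$ times and induce the flow orientation on their boundary.
It says when such a section exists, gives its genus and the number of its
boundary components, and asserts that it is unique up to isotopy.

The proof in \cite{alge21} first classifies $1$-sections and computes the
Seifert invariants of the quotient by $\Z_d\subset S^1$. A $d$-section is
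then made $\Z_d$-invariant and pushed down to this quotient, and its genus
is found from a branched covering of capped-off surfaces. For invariance,
uniqueness and connectedness, the reader is referred to arguments
in~\cite{agz}. Other constructions of sections, or of open books transverse
to the fibres, can be found in \cite{alm,etoz,ozba}, and a related
uniqueness result for open books in~\cite{cnp}.

Our proof treats all $d$ at once, with no quotient manifold and no gluing
of surfaces. Intersection with a section defines a cohomology class on the
complement of its boundary. The values of this class on the fibre and on
the meridians give a system of linear equations, from which the existence
criterion and the topology can be read off. Conversely, any solution is
realised by averaging a closed $1$-form over the circle action, and a
linear isotopy shows that the class determines the section. The proof uses
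only the definition of the Seifert invariants and elementary differential
topology.

The underlying principle is classical. That cross sections are governed by
cohomology classes, and that cohomologous ones are isotopic along the
flow, goes back to Schwartzman~\cite{schw57} and Fried~\cite{frie82}.
For sections with boundary see Hryniewicz~\cite{hryn}, where closed
$1$-forms are normalised near the boundary as we do here, and
Cossarini--Dehornoy~\cite{code}, who classify sections of geodesic flows
in this way. In the Seifert setting, the closest precedents are the
fibration criterion of Eisenbud--Neumann~\cite[Section~11]{eine85} for
links in homology spheres, and Schultens's work~\cite{schu18} on
homologous horizontal surfaces. We also borrow the integration of a closed
form to a circle-valued map~\cite{tisc70} and the device of pushing a
point around a loop~\cite{birm69}. For a circle action the few facts we
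need from this theory have short direct proofs, which we include.

One clause of \cite[Theorem~5.4]{alge21} cannot be proved as it stands.
Uniqueness is false when the base has genus $g>0$ and no regular fibre
lies in the boundary of the section; the isotopy classes are then
parametrised by~$\Z^{2g}$. Theorem~\ref{thm:main} below contains this
correction, uniqueness in all remaining cases, and all other assertions of
the original theorem. Section~\ref{section:arbitrary}, which is not needed
for the proof, shows that a weaker notion of isotopy would not remove the
exception.

\section{Seifert manifolds}
\label{section:Seifert}
Our conventions are those of \cite{alge21,jane83}, except that
$S^1=\R/\Z$. Let
\[ \pi\co M=M\bigl(g;(\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n)\bigr)
\longrightarrow B \]
be a Seifert fibration of a closed, connected, oriented $3$-manifold over
an oriented surface of genus~$g$. Here $\alpha_i\geq 1$ and
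$\gcd(\alpha_i,\beta_i)=1$, and the Euler number is
$e=-\sum_i\beta_i/\alpha_i$. The fibres are the orbits of a circle action
$\phi_t$, $t\in S^1$, and they are oriented by its generator~$X$.

The manifold $M$ is the union of $B_0\times S^1$, where $B_0$ is the
complement of $n$ open discs in~$B$, and solid tori $V_i=D^2\times S^1$
with spines~$C_i$. Let $h$ be the class of a regular fibre, and
$q_i\subset B_0\times\{0\}$ the oriented boundary of the $i$th disc.
The positive meridian of $V_i$ is
\[ \mu_i=\alpha_iq_i+\beta_ih.\]
In positively oriented coordinates $(r\rme^{2\pi\rmi\theta},\varphi)$
on~$V_i$, with $\theta,\varphi\in S^1$, we have
$X=c_i\partial_\theta+\alpha_i\partial_\varphi$ for some $c_i\in\Z$.
So the fibre $C_i$ has multiplicity~$\alpha_i$, and it is singular if
$\alpha_i>1$.

By shrinking the discs and adding pairs $(1,0)$ to the list, we can include
any finite set of fibres among the~$C_i$. This affects none of the
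conditions and formulae below, so we do it without further comment.

Choose curves $a_1,\ldots,a_{2g}$ in $B_0\times\{0\}$ that project to a
basis of $H_1(B)$. If $L$ is a union of some of the~$C_i$, then
$H_1(M\setminus L)$ is the abelian group with presentation
\begin{equation}
\label{eqn:H1}
\bigl\langle a_1,\ldots,a_{2g},q_1,\ldots,q_n,h\;\big|\;
q_1+\cdots+q_n=0,\;\;\mu_i=0\text{ for }C_i\not\subset L\bigr\rangle,
\end{equation}
since gluing in a solid torus kills its meridian.

\section{Global surfaces of section}
Fix an integer $d\geq 1$. A \textbf{$d$-section} is a compact, smoothly
embedded surface $\Sigma\subset M$ such that $L=\partial\Sigma$ is a
(possibly empty) union of fibres, and $\Int(\Sigma)$ is transverse to $X$
and meets each regular fibre outside $L$ in $d$ points. We co-orient, and
hence orient, $\Sigma$ by~$X$. The section is \textbf{positive} if the
boundary orientation of $L$ is the one given by~$X$. Except in
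Section~\ref{section:arbitrary}, an isotopy is a smooth isotopy through
positive $d$-sections.

The intersection number with $\Sigma$ defines a class
\[ u_\Sigma\in H^1(M\setminus L;\Z)=\Hom\bigl(H_1(M\setminus L),\Z\bigr),
\qquad u_\Sigma(c)=c\bullet\Sigma.\]
We have $u_\Sigma(h)=d$. A fibre of multiplicity $\alpha$ outside $L$
therefore meets $\Sigma$ in $d/\alpha$ points. Positivity means that
$u_\Sigma$ takes the value $1$ on the positive meridian of each component
of~$L$.

Accordingly, for any finite union $L$ of fibres, we call a class
$u\in H^1(M\setminus L;\Z)$ \textbf{admissible} if $u(h)=d$ and $u(\mu)=1$
for the positive meridian $\mu$ of each component of~$L$.

\section{$d$-sections and admissible classes}
We first find all admissible classes, and then show that each belongs to
a positive $d$-section, unique up to isotopy. Set
\[ b:=-de-\sum_{\alpha_i\nmid d}\frac{1}{\alpha_i}
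=\sum_{\alpha_i|d}\frac{d\beta_i}{\alpha_i}
+\sum_{\alpha_i\nmid d}\frac{d\beta_i-1}{\alpha_i}.\]

\subsection{A linear system}
The divisibility condition in the next lemma is the one
found in \cite[Lemma~5.1]{alge21}.

\begin{lem}
\label{lem:linear}
There is an admissible class on $M\setminus L$ if and only if
\begin{itemize}
\item[(i)] $\alpha_i|(d\beta_i-1)$ whenever $\alpha_i\nmid d$, and
\item[(ii)] $L$ consists of the $C_i$ with $\alpha_i\nmid d$ and exactly
$b$ regular fibres.
\end{itemize}
In this case, $u\mapsto\bigl(u(a_1),\ldots,u(a_{2g})\bigr)$ is a bijection
from the set of admissible classes to~$\Z^{2g}$.
\end{lem}

\begin{proof}
Put $\varepsilon_i=1$ if $C_i\subset L$, and $\varepsilon_i=0$ otherwise.
By~\eqref{eqn:H1}, an admissible class amounts to arbitrary integers
$u(a_j)$, together with integers $x_i=u(q_i)$ satisfying
\[ \alpha_ix_i+d\beta_i=\varepsilon_i\quad(i=1,\ldots,n),\qquad
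x_1+\cdots+x_n=0.\]
This system has at most one solution. It has an integral one precisely when
\begin{equation}
\label{eqn:solvable}
\alpha_i|(d\beta_i-\varepsilon_i)\quad(i=1,\ldots,n),\qquad
\sum_{i=1}^n\frac{\varepsilon_i}{\alpha_i}=-de.
\end{equation}
Since $\gcd(\alpha_i,\beta_i)=1$, the divisibility conditions say that (i)
holds and that the singular fibres in $L$ are those with $\alpha_i\nmid d$.
The last equation then says that $L$ contains $b$ regular fibres.
\end{proof}

\subsection{From a class to a section}
Let $u$ be admissible, and consider a component $C$ of~$L$, of
multiplicity~$\alpha$. As $u(\mu)=1$, we can replace the coordinate
$\theta$ near $C$ by $\theta+m\varphi$, for a suitable $m\in\Z$, so that
$u$ restricts to $[\rmd\theta]$ on the punctured solid torus. Then $u(h)=d$
gives
\[ X=d\,\partial_\theta+\alpha\,\partial_\varphi\quad\text{near $C$}.\]

\begin{lem}
\label{lem:average}
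There is a smooth map $F\co M\setminus L\rightarrow S^1$ with
$[\rmd F]=u$ and $\rmd F(X)=d$ such that, after a constant shift of each
$\theta$, we have $F=\theta$ near~$L$. The set
$\Sigma_F:=F^{-1}(0)\cup L$ is a positive $d$-section with class~$u$.
\end{lem}

\begin{proof}
Represent $u$ by a closed $1$-form~$\eta$. After subtracting an exact form
we may assume $\eta=\rmd\theta$ near~$L$. The average
\[ \oeta=\int_0^1\phi_t^*\eta\,\rmd t \]
is closed, represents~$u$, and still equals $\rmd\theta$ near~$L$.
The value of $\oeta(X)$ at a point $x$ is the integral of $\eta$ over the
loop $t\mapsto\phi_t(x)$, which is $u(h)=d$. Since $\oeta$ has integral
periods, it is the differential of a map $F$ as required.

Now $F\circ\phi_t=F+td$, so $F^{-1}(0)$ is a surface transverse to $X$
that meets each regular fibre outside $L$ in $d$ points. Near a component
of~$L$, the set $\Sigma_F$ is the annulus $\{\theta=0\}$. Thus $\Sigma_F$
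is a $d$-section. Its class is $[\rmd F]=u$, so it is positive.
\end{proof}

\subsection{The class determines the section}
We keep $u$ and $F$ as above.

\begin{lem}
\label{lem:slide}
Every positive $d$-section $\Sigma$ with boundary $L$ and class $u$ is
isotopic to~$\Sigma_F$.
\end{lem}

\begin{proof}
Integrate $\rmd F$ along a path from a base point, and subtract the
intersection number of the path with~$\Sigma$. As $[\rmd F]=u_\Sigma$,
the result depends only on the end point. Up to a constant, this is a
real-valued lift of $F$ on $M\setminus\Sigma$ that drops by $1$ whenever
the flow crosses~$\Sigma$. Its limit from the positive side of $\Sigma$ is
a smooth lift $f\co\Int(\Sigma)\rightarrow\R$ of $F|_{\Int(\Sigma)}$.
If $y=\phi_\tau(x)$ is the first return of $x\in\Int(\Sigma)$ to~$\Sigma$,
then
\begin{equation}
\label{eqn:return}
f(y)-f(x)=\tau d-1.
\end{equation}
We scale $f$ down to zero, first near $L$ and then everywhere.

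\emph{Step 1.} Near a component of~$L$, the embedded surface $\Sigma$ has
a parametrisation
$(\varrho,\varphi)\mapsto\bigl(\varrho\,\zeta(\varrho,\varphi),\varphi\bigr)$,
$\varrho\geq 0$, with $\zeta$ smooth, complex-valued and nowhere zero.
So $r=\varrho|\zeta|$ can serve as the collar coordinate, and
$\arg\zeta$ is smooth up to the boundary. Hence, in a thin solid torus,
$\Sigma$ is the graph $\theta=f(r,\varphi)$, with $f$ smooth up to $r=0$.
Transversality to $X$ means that $d-\alpha\,\partial_\varphi f$ has no
zeros for $r>0$. This function has mean value $d$ over each
$\varphi$-circle, so the condition reads
\[ \alpha\,\partial_\varphi f<d\quad\text{for $r>0$}.\]
It is preserved when $f$ is multiplied by $1-s\rho(r)$, $s\in[0,1]$, where
$\rho$ is a cut-off function with values in $[0,1]$, supported in the thin
solid torus and equal to $1$ near $r=0$. After this isotopy, $\Sigma$
coincides with $\Sigma_F$ near~$L$. The function $f$ of the new surface is
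therefore locally constant near~$L$.

\emph{Step 2.} For $s\in[0,1]$ define
\[ j_s\co\Sigma\longrightarrow M,\qquad j_s(x)=\phi_{-sf(x)/d}(x).\]
This map moves points along their fibres, so on $\Int(\Sigma)$ it is an
immersion transverse to~$X$. Near each boundary component it is the
restriction of some~$\phi_t$. By~\eqref{eqn:return}, it changes the time
$\tau$ between consecutive points of $\Sigma$ on a fibre to
\[ \tau-\frac{s}{d}\bigl(f(y)-f(x)\bigr)=(1-s)\tau+\frac{s}{d}>0.\]
These points thus remain distinct, and $j_s$ is an isotopy. Finally,
$F\circ j_1=0$ on $\Int(\Sigma)$, so $j_1(\Sigma)\subset\Sigma_F$. Equality
holds because both surfaces have the same number of points on each fibre
outside~$L$.
\end{proof}

\subsection{The classification of positive $d$-sections}
We can now prove \cite[Theorem~5.4]{alge21}, with the correction contained
in part~(c).

\begin{thm}
\label{thm:main}
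Let $M=M\bigl(g;(\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n)\bigr)$ have
Euler number~$e$, and let $d\geq 1$.

{\rm (a)} A positive $d$-section exists if and only if
$\alpha_i|(d\beta_i-1)$ for every $i$ with $\alpha_i\nmid d$, and
\[ -b=de+\sum_{\alpha_i\nmid d}\frac{1}{\alpha_i}\leq 0.\]

{\rm (b)} The number of boundary components of any positive $d$-section is
\[ \ell=-de+\sum_{\alpha_i\nmid d}\Bigl(1-\frac{1}{\alpha_i}\Bigr).\]
It vanishes only if $e=0$ and all $\alpha_i$ divide~$d$. In every other
case the section is connected and orientable, and its genus is
\[ \frac{1}{2}\left(2-
d\Bigl(2-2g+(d-1)e+\sum_{i=1}^n\frac{1}{\alpha_i}-n\Bigr)
-\sum_{\alpha_i\nmid d}\Bigl(1-\frac{1}{\alpha_i}\Bigr)\right).\]

{\rm (c)} Suppose the conditions in {\rm (a)} hold. If $g=0$ or $b>0$, any
two positive $d$-sections are isotopic. If $b=0$, the map
$\Sigma\mapsto(a_1\bullet\Sigma,\ldots,a_{2g}\bullet\Sigma)$ is a bijection
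from the set of their isotopy classes to~$\Z^{2g}$.
\end{thm}

\begin{proof}
(a) Condition (i) of Lemma~\ref{lem:linear} makes $b$ an integer, and then
an $L$ as in (ii) exists if and only if $b\geq 0$. The claim follows from
Lemmas \ref{lem:linear} and~\ref{lem:average}.

(b) Let $\Sigma$ be a positive $d$-section with boundary~$L$. By
Lemma~\ref{lem:linear} we have $\ell=b+\#\{i\co\alpha_i\nmid d\}$ with
$b\geq 0$, which proves the statements about~$\ell$. Away from the~$C_i$,
the map $\pi|_\Sigma$ is a $d$-sheeted covering of the surface $B$ with $n$
points removed. So each component of $\Sigma$ has dense, compact image in
$B$ and hence meets every fibre. If $L\neq\emptyset$, all components of
$\Sigma$ meet~$L$ in one and the same circle, so $\Sigma$ is connected.

The covering omits $(1-\varepsilon_i)d/\alpha_i$ points of $\Int(\Sigma)$
on each~$C_i$. With~\eqref{eqn:solvable} we get
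\[ \chi(\Sigma)=d(2-2g-n)+\sum_{i=1}^n(1-\varepsilon_i)\frac{d}{\alpha_i}
=d\Bigl(2-2g-n+\sum_{i=1}^n\frac{1}{\alpha_i}+de\Bigr).\]
The surface $\Sigma$ is oriented, and its genus
$\bigl(2-\chi(\Sigma)-\ell\bigr)/2$ is as stated.

(c) If $b=0$, all sections have the same boundary~$L$. It consists of
singular fibres and cannot move during an isotopy, so $u_\Sigma$ is an
isotopy invariant. The three lemmas now give the bijection.

Let $b>0$. An isotopy of $B$ that is stationary near the singular points
lifts, by means of a connection on the principal $S^1$-bundle of regular
fibres, to an equivariant isotopy of~$M$. Such isotopies preserve positive
$d$-sections. By moving the $b$ regular boundary fibres we may therefore
assume that two given sections have the same boundary~$L$. By Lemmas
\ref{lem:linear} and~\ref{lem:slide}, it remains to make their intersection
numbers with the $a_j$ agree.

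Push one regular fibre $C\subset L$ once around a loop $\gamma$ in $B$,
based at $\pi(C)$ and avoiding the singular points and the rest
of~$\pi(L)$. Keep the other components of $L$ fixed. This takes a section
$\Sigma$ to a section $\Sigma'$ with the same boundary. Up to a chain
in~$L$, the $3$-chain swept out by $\Sigma$ has boundary
$\Sigma'-\Sigma\pm\pi^{-1}(\gamma)$. Intersecting with $a_j$ yields
\[ a_j\bullet\Sigma'-a_j\bullet\Sigma=\pm\,\pi(a_j)\bullet\gamma,\]
with a sign independent of~$j$. The loop $\gamma$ can represent any class
in $H_1(B)$, and the intersection form of $B$ is unimodular. So the numbers
$a_j\bullet\Sigma$ can be changed at will.
\end{proof}

\subsection{Examples}
The first example is the case treated in~\cite{agz}. The other two show
that the exception in part (c) does occur.

\begin{ex}
For the Hopf fibration $M\bigl(0;(1,1)\bigr)$ we have $b=\ell=d$ and
$\chi(\Sigma)=d(2-d)$. The positive $d$-section is unique and has genus
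$(d-1)(d-2)/2$.
\end{ex}

\begin{ex}
For $B\times S^1$ and $d=1$ we have $b=0$, and the sections are the graphs
of the maps $B\rightarrow S^1$. If $g>0$, there are infinitely many
homotopy classes of such maps, and their graphs are not even homologous.
\end{ex}

\begin{ex}
For $M\bigl(1;(2,1)\bigr)$ and $d=1$ we have $e=-1/2$ and $b=0$. Every
positive $1$-section is a one-holed torus bounded by the singular fibre,
and the isotopy classes are parametrised by~$\Z^2$.
\end{ex}

\begin{rem}
The uniqueness argument to which \cite{alge21} refers is that of
\cite[Proposition~3.1]{agz}. There the base is a sphere, so the numbers
$a_j\bullet\Sigma$ do not arise.
\end{rem}

\section{Isotopies through arbitrary surfaces}
\label{section:arbitrary}
One might hope to restore uniqueness for $b=0$ by allowing the boundary to
leave the singular fibres during an isotopy. We show that this does not
help.

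We use the following standard facts~\cite[Sections 2 and~3]{scot83}, valid
when $g>0$ and there is a singular fibre. The manifold $M$ is aspherical.
The fibre $h$ generates an infinite cyclic central subgroup of $\pi_1(M)$,
and the quotient by this subgroup is a Fuchsian group. A singular fibre
$C_i$ satisfies $C_i^{\alpha_i}=h$, and its image in the quotient is a
rotation of order $\alpha_i$ that generates the stabiliser of its unique
fixed point in the hyperbolic plane.

\begin{prop}
Let $b=0$. If two positive $d$-sections $\Sigma,\Sigma'$ are isotopic as
embedded surfaces, then $u_\Sigma=u_{\Sigma'}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:linear} we may assume $g>0$, and the two sections have
the same boundary~$L$, made up of singular fibres. If $L=\emptyset$, the
isotopy respects orientations, because every component of either surface
intersects $h$ positively. So the two surfaces are homologous.

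Let $L\neq\emptyset$. No $C_i$ is conjugate to any $C_k^{-1}$, for this
would imply $h^{\alpha_k}=h^{-\alpha_i}$. Hence the isotopy respects the
orientation of~$L$, and thus that of the connected surfaces. The trace of
$L$ closes up to a union of singular tori, whose sum is homologous to
$\pm(\Sigma'-\Sigma)$.

The fundamental group of each torus maps into the centraliser of a
singular fibre~$C_i$. An element of this centraliser fixes the centre of
the corresponding rotation, so the centraliser is
$\langle C_i,h\rangle=\langle C_i\rangle\cong\Z$. Since $M$ is aspherical,
each of the tori factors up to homotopy through a circle. It follows that
$\Sigma'-\Sigma$ is null-homologous in~$M$, whence $u_\Sigma=u_{\Sigma'}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alm}
A.~Abbondandolo, C.~Lange and M.~Mazzucchelli,
Higher systolic inequalities for $3$-dimensional contact manifolds,
arXiv:2107.12138.

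\bibitem{alge21}
B.~Albach and H.~Geiges,
Surfaces of section for Seifert fibrations,
arXiv:2102.08142. Statements and numbering refer to the arXiv text.

\bibitem{agz}
P.~Albers, H.~Geiges and K.~Zehmisch,
A symplectic dynamics proof of the degree--genus formula,
arXiv:1905.03054.

\bibitem{birm69}
J.~S.~Birman,
Mapping class groups and their relationship to braid groups,
\textit{Comm. Pure Appl. Math.} \textbf{22} (1969), 213--238.

\bibitem{cnp}
C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu,
Milnor open books and Milnor fillable contact $3$-manifolds,
\textit{Topology} \textbf{45} (2006), 673--689.

\bibitem{code}
M.~Cossarini and P.~Dehornoy,
Intersection norms on surfaces and Birkhoff sections for geodesic flows,
arXiv:1604.06688.

\bibitem{eine85}
D.~Eisenbud and W.~Neumann,
\textit{Three-Dimensional Link Theory and Invariants of Plane Curve
Singularities},
Ann. of Math. Stud. \textbf{110}, Princeton University Press, 1985.

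\bibitem{etoz}
T.~Etg\"u and B.~Ozbagci,
Explicit horizontal open books on some plumbings,
arXiv:math/0509611.

\bibitem{frie82}
D.~Fried,
The geometry of cross sections to flows,
\textit{Topology} \textbf{21} (1982), 353--371.

\bibitem{hryn}
U.~L.~Hryniewicz,
A note on Schwartzman--Fried--Sullivan theory, with an application,
arXiv:1904.12416.

\bibitem{jane83}
M.~Jankins and W.~D.~Neumann,
\textit{Lectures on Seifert Manifolds},
Brandeis Lecture Notes \textbf{2}, Brandeis University, 1983.

\bibitem{ozba}
B.~Ozbagci,
Explicit horizontal open books on some Seifert fibered $3$-manifolds,
arXiv:math/0604605.

\bibitem{schu18}
J.~Schultens,
Kakimizu complexes of Seifert fibered spaces,
\textit{Algebr. Geom. Topol.} \textbf{18} (2018), 2897--2918.

\bibitem{schw57}
S.~Schwartzman,
Asymptotic cycles,
\textit{Ann. of Math. (2)} \textbf{66} (1957), 270--284.

\bibitem{scot83}
P.~Scott,
The geometries of $3$-manifolds,
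\textit{Bull. London Math. Soc.} \textbf{15} (1983), 401--487.

\bibitem{tisc70}
D.~Tischler,
On fibering certain foliated manifolds over $S^1$,
\textit{Topology} \textbf{9} (1970), 153--154.

\end{thebibliography}

\end{document}
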